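\documentclass[prd,aps,12pt,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Om}{\Omega_m}
\newcommand{\oml}{\Omega_\ell}
\newcommand{\Os}{\Omega_\sigma}

\begin{document}

\title{Uniform parametrization of the growth rate on the phantom brane with a proven error bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain an elementary expression for the growth rate $f$ of matter density perturbations on the phantom brane, the normal branch of the Dvali--Gabadadze--Porrati model. It holds whenever the Hubble radius does not exceed the crossover scale $\ell$. This covers all $z\geq0$ for $\oml\leq1$, and the entire evolution from matter domination to the de Sitter future for $\oml\leq0.79$ and $\Omega_{m,0}\leq0.4$. We prove that its relative error is below $0.03\%$, and that a longer polynomial version has error below $0.0025\%$. The parametrization available so far applies only up to the present epoch and has a numerically estimated accuracy of $0.1\%$; we find that its error reaches $0.5\%$ at small $\oml$. We also prove that, unlike in $\Lambda$CDM, the growth equation on the brane cannot be solved by quadratures.
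\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the Dvali--Gabadadze--Porrati (DGP) model \cite{DGP}, matter lives on a brane in a five-dimensional bulk, and gravity departs from general relativity beyond a crossover scale $\ell$. The model has two cosmological branches \cite{Deffayet}. On the normal branch, the brane tension accelerates the expansion and the effective dark energy has $w<-1$ today \cite{SS,LS}, which is why this branch is called the phantom brane \cite{Bag}. Distance measurements give $\oml\equiv(\ell H_0)^{-2}\lesssim0.1$ \cite{Alam}.

Tests based on large-scale structure require the growth rate $f=d\ln\delta_m/d\ln a$. It is usually written as $f=\Om^\gamma$ \cite{WS,LC}. On the self-accelerating branch, a redshift-dependent $\gamma$ gives fits accurate to $0.03$--$0.04\%$ \cite{ID,JC}. For modified gravity in general, an additional prefactor was advocated in \cite{RM}.

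On the phantom brane, $\Om$ is not monotonic in time. Viznyuk, Bag, Shtanov and Sahni \cite{VBSS} showed that $f=\Om^\gamma$ fails for this reason, and proposed
\beq\label{old}
f\approx\Om^{\gamma}\left(1+\frac{3.383}{\ell H}\right)^{0.084},\qquad
\gamma=\frac{6}{11}+0.00729\,(1-\Om)+\frac{0.025}{\ell H}\,.
\eeq
From numerical integration up to the present epoch, they reported an error of about $0.1\%$ for the observationally allowed $\oml$, and below $1\%$ for $\oml=0.5$. The asymptotic future required a separate formula. We know of no later improvement of \eqref{old}.

Related work concerns other models. In $\Lambda$CDM, the growth factor is given by a quadrature \cite{Heath}, and it has accurate Pad\'e and symbolic-regression approximations \cite{Kasai,AUW,BP}. The evolution of the growth index into the far future was studied in \cite{LP,Calderon}. Error bounds based on the residual of the growth equation were obtained for neural-network solutions in \cite{PINN}, at the level of $0.4$--$0.7\%$ in $f\sigma_8$.

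Our aim is a single formula for the past, present and future of the phantom brane, with an error that is proved to be small. We will show that, for $\ell H\geq1$,
\beq\label{main}
f=\frac{\Om^{2/3}(1-v)^{1/3}}{Z}\,,\qquad v=\frac{1}{1+\ell H}\,,
\eeq
where $Z$ is given to within $0.03\%$ by the rational function \eqref{ZS}, and to within $0.0025\%$ by the polynomial \eqref{ZP}. The proof combines a differential inequality with a finite polynomial calculation. It involves no numerical integration.

The paper is organized as follows. Section~\ref{sec:bg} introduces variables adapted to the background. In Sec.~\ref{sec:growth}, we show that the growth equation has no solution in quadratures, and we explain how to bound the error of an approximate solution. The parametrization is stated, proved and compared with \eqref{old} in Sec.~\ref{sec:param}. We conclude in Sec.~\ref{sec:concl}. The polynomial calculation is given in the Appendix.

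\section{Background cosmological evolution}\label{sec:bg}

We work in the setting of \cite{VBSS}: a spatially flat brane with tension $\sigma>0$ and pressureless matter, embedded in a flat bulk. The Hubble parameter is
\beq\label{H}
H=\sqrt{\frac{\rho_m+\sigma}{3m^2}+\frac1{\ell^2}}-\frac1\ell\,,
\eeq
where $m^{-2}=8\pi G$. We set $\Om=\rho_m/(3m^2H^2)$, with present value $\Omega_{m,0}$, and $\Os=\sigma/(3m^2H_0^2)=1-\Omega_{m,0}+2\sqrt{\oml}$.

Together with $v$ from \eqref{main}, we use the variable
\beq\label{y}
y\equiv\left[\Om(1-v)^2\right]^{1/3}
=\left[\frac{\Omega_{m,0}(1+z)^3}{\Omega_{m,0}(1+z)^3+\Os+\oml}\right]^{1/3}.
\eeq
The second equality follows from $H/(1-v)=H+1/\ell$. Unlike $\Om$, this variable is monotonic: it decreases from $1$ in the asymptotic past to $0$ in the asymptotic future. Equation \eqref{H} also gives
\beq\label{eps}
v=\epsilon\sqrt{1-y^3}\,,\qquad \epsilon\equiv\sqrt{\frac{\oml}{\Os+\oml}}<1\,,
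\eeq
so $v$ increases from $0$ to $\epsilon$. With a prime denoting $d/d\ln a$, we have
\beq\label{flow}
y'=-y(1-y^3)\,,\qquad v'=\frac32y^3v\,,\qquad \frac{H'}{H}=-\frac{3y^3}{2(1-v)}\,.
\eeq
The histories thus form a family with one parameter $\epsilon$, as also noted in \cite{SM}. The case $\epsilon=0$ is $\Lambda$CDM.

The condition $\ell H\geq1$ is equivalent to $v\leq1/2$, and it confines the evolution to the rectangle
\beq\label{D}
{\cal D}=\{0\leq y\leq1\,,\ 0\leq v\leq1/2\}\,.
\eeq
It holds for all $z\geq0$ if $\oml\leq1$. It holds at all times if $\epsilon\leq1/2$, that is, if $3\oml\leq\Os$. The latter is true, for example, when $\oml\leq0.79$ and $\Omega_{m,0}\leq0.4$.

\section{Evolution of the growth rate}\label{sec:growth}

In the quasistatic approximation \cite{KM,Bag}, the density contrast obeys
\beq\label{delta}
\ddot\delta_m+2H\dot\delta_m=\frac{g\rho_m\delta_m}{2m^2}\,,\qquad
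g=1+\frac1{3\mu}\,,\qquad \mu=1+\ell H\left(1+\frac{\dot H}{3H^2}\right).
\eeq
Using \eqref{flow}, we find $\mu=(2-y^3)/(2v)$, so that
\beq\label{g}
g=1+\frac{2v}{3(2-y^3)}\,.
\eeq
In terms of $\tau=\sqrt{1-y^3}$, Eq.~\eqref{delta} becomes
\beq\label{SL}
\frac{d}{d\tau}\left(p\,\frac{d\delta_m}{d\tau}\right)=\frac{2g\,p\,\delta_m}{3\tau^2(1-\tau^2)(1-\epsilon\tau)^2}\,,\qquad
p=\tau^{4/3}(1-\tau^2)^{1/3}(1-\epsilon\tau)\,,
\eeq
with $g=1+2\epsilon\tau/[3(1+\tau^2)]$. The growing mode is the Frobenius solution $\delta_m=\tau^{2/3}[1+O(\tau)]$, for which $f\to1$ as $a\to0$. Since $p$ and the coefficient on the right-hand side are positive for $0<\tau<1$, both $\delta_m$ and $d\delta_m/d\tau$ remain positive. Hence $f$ is finite and positive at all times.

\subsection{Absence of a solution in quadratures}\label{sec:kovacic}

One might hope for an analog of Heath's integral \cite{Heath}. We show that there is none. For $0<\epsilon<1$, no nonzero solution of \eqref{SL} is Liouvillian, meaning that none can be built from rational functions by algebraic operations, integration and exponentiation. The method was applied to general-relativistic perturbations with radiation in \cite{SSM}.

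We use the following theorem \cite{Kovacic}. If $d^2\psi/d\tau^2=r\psi$, with rational $r$, has a nonzero Liouvillian solution, then its differential Galois group $G\subset SL(2,\mathbb C)$ satisfies one of three conditions:
\begin{enumerate}
\item[(i)] $G$ is triangularizable, and some solution has a rational logarithmic derivative;
\item[(ii)] in some basis, $G$ consists of diagonal and antidiagonal matrices;
\item[(iii)] $G$ is finite.
\end{enumerate}
The group $G$ contains the monodromy matrices. The substitution $\psi=p^{1/2}\delta_m$ brings \eqref{SL} to the required form.

All singular points of \eqref{SL} are regular, with the following exponents:
\beq
\begin{array}{c|ccccc}
\tau&0&\pm1&\pm i&1/\epsilon&\infty\\ \hline
\text{exponents}&\ \frac23,\,-1\ &\ 0,\,\frac23\ &\ 0,\,1\ &\ \pm i\nu\ &\ 0,\,2
\end{array}
\eeq
Here,
\beq
\nu^2=\frac{2\epsilon^2}{3(1-\epsilon^2)}\left[1+\frac{2\epsilon^2}{3(1+\epsilon^2)}\right]>0\,.
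\eeq

At $\tau=i$, the function $p$ is analytic and nonzero, while $g$ has a simple pole. A solution with $\delta_m(i)\neq0$ therefore cannot be analytic there, and it contains a logarithm. The local monodromy is then not diagonalizable. This excludes (ii) and (iii), because all matrices in those cases are diagonalizable.

In case (i), $d\ln\delta_m/d\tau$ would be rational for some solution, since $d\ln p/d\tau$ is rational. Its residues would be exponents at the finite singular points, and $1$ at any other zero of $\delta_m$. The behavior at infinity requires their sum to be $0$ or $-2$. This is impossible, because exactly one of them, $\pm i\nu$, is not real.

This proves the claim. An elementary expression for $f$ on the phantom brane is therefore necessarily an approximation.

\subsection{Equation for the error of an approximate solution}\label{sec:error}

The growth rate satisfies
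\beq\label{ric}
f'+f^2+\left(2+\frac{H'}{H}\right)f=\frac32\,g\,\Om\,.
\eeq
In the far future, $f\propto\Om^{2/3}$ \cite{VBSS,Calderon}. We extract this factor and define the positive function $Z$ by \eqref{main}, or equivalently by $f=y^2/[(1-v)Z]$. Substitution into \eqref{ric}, with the use of \eqref{flow}, gives
\beq\label{Zeq}
Z'=\frac{y^3}{2}Z+\frac{y}{1-v}\left(y-\frac32\,gZ^2\right),\qquad Z\to1\ \text{ as }\ a\to0\,.
\eeq

Let $\tilde Z(y,v)$ be any smooth function on ${\cal D}$. We define its residual $R$ in three steps:
\begin{align}
Q&=\tilde Z^2\,,\label{Q}\\
X&=(1-v)\left[(1-y^3)\,\partial_y\tilde Z+\frac{y^2}{2}\left(\tilde Z-3v\,\partial_v\tilde Z\right)\right]+y-\frac32Q\,,\label{X}\\
R&=(2-y^3)X-vQ\,.\label{R}
\end{align}
If $\tilde Z$ is a polynomial, so is $R$. By \eqref{flow} and \eqref{g}, along every history $\tilde Z$ satisfies \eqref{Zeq} with the term $-yR/[(1-v)(2-y^3)]$ added to the right-hand side. The difference $e=Z-\tilde Z$ therefore obeys the exact equation
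\beq\label{eeq}
e'=\frac{y}{(1-v)(2-y^3)}\left\{R-e\left[M+\left(3-\tfrac32y^3+v\right)e\right]\right\},
\eeq
where
\beq\label{M}
M=(6-3y^3+2v)\,\tilde Z-\tfrac12(1-v)\,y^2(2-y^3)\,.
\eeq

We now apply the standard barrier argument for differential inequalities \cite{Walter}. Suppose that, for some $\lambda>0$,
\beq\label{crit}
|\tilde Z(1,0)-1|<\lambda\qquad\text{and}\qquad |R|<\lambda\left(M-\tfrac72\lambda\right)\ \text{ on }{\cal D}\,.
\eeq
Then $|Z-\tilde Z|<\lambda$ as long as $v\leq1/2$, for every $\epsilon$.

Indeed, the first condition gives $|e|<\lambda$ at early times. If $|e|$ reached $\lambda$, then at the first such moment we would have $ee'\geq0$. But $0<3-\frac32y^3+v\leq\frac72$ on ${\cal D}$, so \eqref{eeq} and the second condition give $ee'<0$ at that moment. This is a contradiction.

The bound does not deteriorate with time. It thus remains to find a function $\tilde Z$ with a small residual on ${\cal D}$.

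\section{Uniform parametrization of the growth rate}\label{sec:param}

\subsection{Explicit expressions}

With $s=1-y$, our short expression is
\begin{align}\label{ZS}
Z_S={}&1-0.36329\,s-0.05144\,s^2-0.0104\,s^3\nonumber\\
&-v\left(0.2574-0.02117\,s+0.0649\,s^2+\frac{0.1176}{1+3s}\right)\nonumber\\
&+v^2\,(0.0297-0.0129\,s)-0.0146\,v^3-\frac{0.013\,s^5v^2}{1-v}\,.
\end{align}
The more accurate expression is the polynomial
\beq\label{ZP}
Z_P=10^{-6}\sum_{n,j}c_{nj}\,T_n(\xi)\,T_j(\eta)\,,\qquad \xi=2y-1\,,\quad\eta=4v-1\,,
\eeq
where $T_n$ are the Chebyshev polynomials and $c_{nj}$ are listed in Table~\ref{tab:c}. All decimals in \eqref{ZS} and in Table~\ref{tab:c} are exact by definition.

We obtained $c_{nj}$ by expanding \eqref{Zeq} in $v$ and then adjusting the result to suppress the low Chebyshev harmonics of $R$, as in the Lanczos tau method \cite{Lanczos}. Expression \eqref{ZS} is a condensed form of \eqref{ZP}. The proof below does not depend on how the coefficients were found.

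\begin{table}[htb]
\caption{Coefficients $c_{nj}$ of the polynomial \eqref{ZP}. Blank entries are zero.}\label{tab:c}
\begin{ruledtabular}
\begin{tabular}{rrrrrrr}
$n$&$j=0$&$1$&$2$&$3$&$4$&$5$\\ \hline
0&$714408.11$&$-81190.00$&$120.91$&$-102.60$&$-8.61$&$-1.09$\\
1&$209385.34$&$-2272.47$&$644.87$&$77.52$&$9.97$&$1.30$\\
2&$-14175.50$&$-6011.39$&$-266.46$&$-48.21$&$-5.72$&$-0.77$\\
3&$-576.26$&$-820.05$&$82.42$&$7.89$&$1.49$&$0.21$\\
4&$-390.40$&$-431.47$&$-16.04$&$-4.07$&$-0.55$&$-0.13$\\
5&$-123.60$&$-110.40$&$3.30$&$0.11$&$0.14$&\\
6&$-37.89$&$-39.24$&$-0.07$&$-0.21$&&\\
7&$-13.09$&$-12.80$&$0.11$&&&\\
8&$-4.21$&$-4.15$&$0.04$&&&\\
9&$-1.33$&$-1.33$&&&&\\
10&$-0.29$&$-0.29$&&&&
\end{tabular}
\end{ruledtabular}
\end{table}

Let $f_S$ and $f_P$ denote \eqref{main} with $Z$ replaced by $Z_S$ and $Z_P$, respectively. Our main result is that, \emph{for all values of the parameters and at every moment when $\ell H\geq1$, the growth rate $f$ of the growing mode of \eqref{delta} satisfies}
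\beq\label{result}
\left|\frac{f_S}{f}-1\right|<3\times10^{-4}\,,\qquad
\left|\frac{f_P}{f}-1\right|<2.5\times10^{-5}\,.
\eeq
Since $f>0$, integration over $\ln a$ gives $\ln[\delta_m(a_2)/\delta_m(a_1)]$ with the same relative accuracy.

\subsection{Proof of the error bounds}

We verify \eqref{crit} for $\tilde Z=Z_P$ and $\lambda=10^{-5}$. Summing Table~\ref{tab:c} at $\xi=1$, $\eta=-1$ gives $Z_P(1,0)=1+3.2\times10^{-7}$, so the first condition holds.

Next, we bound $Z_P$ from below. The four terms with $n,j\leq1$ form a bilinear function. Its values at $(y,v)=(0,0)$, $(1,0)$, $(0,\frac12)$ and $(1,\frac12)$ exceed $0.5839$, $1.0072$, $0.4261$ and $0.8403$, respectively. The moduli of all other terms add up to less than $0.0242$, because $|T_n|\leq1$. A bilinear function is nonnegative on a rectangle if it is nonnegative at the corners. Therefore,
\beq\label{L}
Z_P\geq L\equiv0.559+0.41\,y-0.316\,v\geq0.401\quad\text{on }{\cal D}\,.
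\eeq

Replacing $\tilde Z$ by $L$ in \eqref{M} gives a lower bound $M_L$ on $M$. It is concave in $v$, so it suffices to examine $v=0$ and $v=1/2$:
\begin{align}
M_L(y,0)&=(2-y^3)\left(1.677+1.23\,y-\tfrac12y^2\right),\\
M_L(y,\tfrac12)&=(7-3y^3)(0.401+0.41\,y)-\tfrac14y^2(2-y^3)\,.
\end{align}
A product of positive concave functions has a concave logarithm, so it attains its minimum at an endpoint. This gives $M_L(y,0)\geq2.407$. Since $y^2(2-y^3)<1.04$ on $[0,1]$, it also gives $M_L(y,\frac12)\geq2.807-0.26$. Hence $M>2.4$ on ${\cal D}$.

In the Appendix, we expand $R$ and $Z_P-Z_S$ in Chebyshev polynomials and establish that
\beq\label{cert}
|R|<2.3\times10^{-5}\,,\qquad |Z_P-Z_S|<1.08\times10^{-4}\quad\text{on }{\cal D}\,.
\eeq
Since $\lambda(M-\frac72\lambda)>2.39\times10^{-5}$, the second condition in \eqref{crit} holds. We conclude that
\beq\label{abs}
|Z-Z_P|<10^{-5}\,,\qquad |Z-Z_S|<1.18\times10^{-4}\,.
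\eeq
By \eqref{L} and \eqref{cert}, both $Z_P$ and $Z_S$ exceed $0.4$. As $f_P/f=Z/Z_P$ and $f_S/f=Z/Z_S$, the bounds \eqref{result} follow.

\subsection{Past and future asymptotics}

At early times, $s=O(v^2)$, and \eqref{ZS} gives $f_S=1+\frac{11}{8}v+O(v^2)$. This agrees with the high-redshift series of \cite{VBSS}.

Now let $\epsilon\leq1/2$. In the future, $y\propto1/a$ and $Z$ is bounded by \eqref{abs}. The right-hand side of \eqref{Zeq} is then integrable over $\ln a$, so $Z$ has a limit. Therefore $f/\Om^{2/3}$ tends to a constant $C$, and
\beq\label{C}
C\approx\frac{(1-\epsilon)^{1/3}}{0.57487-0.33053\,\epsilon+0.0168\,\epsilon^2-0.0146\,\epsilon^3-0.013\,\epsilon^2/(1-\epsilon)}
\eeq
to within $0.03\%$. In \cite{VBSS}, this constant was estimated numerically.

The case $\epsilon=0$ provides an independent check. Heath's solution is $\delta_m\propto\tau^{-1}\int_0^\tau u^{2/3}(1-u^2)^{-1/3}du$, which yields
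\beq
\frac1C=\frac{\Gamma(5/6)\,\Gamma(2/3)}{3\,\Gamma(3/2)}=0.574913\ldots,\qquad C=1.7394\ldots,
\eeq
whereas Table~\ref{tab:c} gives $Z_P(0,0)=0.5749136$.

For $\epsilon=0$, our short formula reduces to
\beq\label{GR}
f\approx\frac{\Om^{2/3}}{1-0.36329\,s-0.05144\,s^2-0.0104\,s^3}\,,\qquad s=1-\Om^{1/3}\,.
\eeq
It was suggested in \cite{VBSS} that no single expression in $\Om$ can cover the whole evolution, even in general relativity. Expression \eqref{GR} does so to within $0.03\%$.

\subsection{Comparison with the earlier parametrization}

The bound \eqref{result} also determines the error of \eqref{old}. Table~\ref{tab:comp} shows both formulas at $z=0$ for $\Omega_{m,0}=0.28$, the value used in \cite{VBSS}.

\begin{table}[htb]
\caption{Growth rate at $z=0$ for $\Omega_{m,0}=0.28$, by direct substitution. The last row is the relative error of \eqref{old}; by \eqref{result}, its uncertainty is about $0.03$ percentage points.}\label{tab:comp}
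\begin{ruledtabular}
\begin{tabular}{lrrrrr}
$\oml$&$0$&$0.025$&$0.1$&$0.2$&$0.5$\\ \hline
$f_S$&$0.4932$&$0.5090$&$0.5211$&$0.5293$&$0.5420$\\
Eq.~\eqref{old}&$0.4961$&$0.5117$&$0.5221$&$0.5284$&$0.5374$\\
error of \eqref{old}, \%&$+0.58$&$+0.53$&$+0.18$&$-0.17$&$-0.84$
\end{tabular}
\end{ruledtabular}
\end{table}

For $\oml\geq0.1$, these errors are of the order reported in \cite{VBSS}. For smaller $\oml$, the error of \eqref{old} exceeds the quoted $0.1\%$ by a factor of about five. The discrepancy is already present in the $\Lambda$CDM limit, where it can be checked against Heath's solution.

\section{Conclusions}\label{sec:concl}

For $\ell H\geq1$, the growth rate on the phantom brane is given by
\beq
f=\frac{\Om^{2/3}}{Z}\left(\frac{\ell H}{1+\ell H}\right)^{1/3},
\eeq
with a relative error below $0.03\%$ for $Z=Z_S$ and below $0.0025\%$ for $Z=Z_P$. These bounds are proved, and they hold uniformly in the parameters and in time, including the de Sitter future when $3\oml\leq\Os$.

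The short formula has eleven constants, against five in \eqref{old}. Its guaranteed error is three times smaller than the accuracy quoted for \eqref{old}, and more than fifteen times smaller than the actual error of \eqref{old} at $z=0$ for $\oml=0.025$. For the polynomial, the corresponding factors are $40$ and about $200$. An exact formula in quadratures does not exist for any finite $\ell$.

Our bounds refer to the quasistatic equation \eqref{delta}. They do not include corrections from radiation, massive neutrinos or near-horizon scales, and they do not extend to $\ell H<1$.

The error estimate of Sec.~\ref{sec:error} relies only on the damping of deviations from the growing mode. We expect that it can also be used to certify parametrizations in other models with scale-independent growth.

\appendix
\section{Chebyshev expansions}

For $A=10^{-6}\sum A_{nj}T_n(\xi)T_j(\eta)$, let $\|A\|=\sum|A_{nj}|$. All coefficients and norms of $Q$, $X$, $R$ and $Z_P-Z_S$ below are in these units of $10^{-6}$. We have $|A|\leq10^{-6}\|A\|$ on ${\cal D}$.

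The expansions follow from
\beq\label{rules}
T_mT_n=\tfrac12\left(T_{m+n}+T_{|m-n|}\right),\qquad
\frac{dT_n}{d\xi}=2n\left(T_{n-1}+T_{n-3}+\dots\right),
\eeq
where a term $T_0$ in the last sum is halved, together with
\beq
\partial_y=2\partial_\xi\,,\qquad v\partial_v=(1+\eta)\partial_\eta\,,\qquad
2-y^3=\frac{54-15T_1(\xi)-6T_2(\xi)-T_3(\xi)}{32}\,.
\eeq
The product rule in \eqref{rules} shows that the sum of the moduli of the coefficients is submultiplicative.

\subsection{The residual}

Applying \eqref{Q}--\eqref{R} to Table~\ref{tab:c} gives Tables~\ref{tab:Q}, \ref{tab:X} and \ref{tab:R} in turn. The arithmetic was carried to one more decimal place than is displayed. Each entry in these tables, with blanks read as zero, is within $0.03$ of the exact rational coefficient.

The columns can be checked at $y=0$, where $X=(1-v)\partial_yZ_P-\frac32Q$ and $R=2X-vQ$. There, Table~\ref{tab:c} directly gives $244774.59$ and $-82885.38$ for the $j=0$ and $j=1$ components of $Q$, and $25417.11$ for the $j=0$ component of $X$. The $j=0$ component of $R$ is then
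\beq
2\times25417.11-\frac{244774.59}{4}+\frac{82885.38}{8}=1.24\,,
\eeq
which equals the alternating sum of the first column of Table~\ref{tab:R}.

\begin{table}[htb]
\caption{Coefficients $Q_{nj}$ of $Q=Z_P^2$.}\label{tab:Q}
\begin{ruledtabular}
\begin{tabular}{rrrrrrrr}
$n$&$j=0$&$1$&$2$&$3$&$4$&$5$&$6$\\ \hline
0&$535707.37$&$-116405.30$&$3626.36$&$-138.76$&$-1.53$&$-0.55$&$0.10$\\
1&$296407.45$&$-38512.16$&$1093.81$&$1.28$&$2.91$&$0.32$&$-0.13$\\
2&$2043.63$&$-6904.94$&$264.15$&$-27.64$&$-0.93$&$-0.20$&$0.08$\\
3&$-3797.31$&$-2400.28$&$122.57$&$-9.36$&$-0.17$&$-0.08$&$-0.03$\\
4&$-558.04$&$-658.64$&$44.00$&$-1.71$&$0.17$&$-0.06$&$0.02$\\
5&$-245.93$&$-220.46$&$12.01$&$-1.40$&$0.03$&$-0.05$&\\
6&$-72.19$&$-66.35$&$5.64$&$-0.18$&$0.08$&&\\
7&$-23.92$&$-22.28$&$1.69$&$-0.07$&&&\\
8&$-7.78$&$-7.06$&$0.64$&&&&\\
9&$-2.40$&$-2.20$&$0.20$&&&&\\
10&$-0.55$&$-0.50$&$0.05$&&&&\\
11&$-0.02$&$-0.01$&$0.01$&&&&\\
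12&$0.01$&$0.02$&&&&&
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[htb]
\caption{Coefficients $X_{nj}$ of the polynomial \eqref{X}.}\label{tab:X}
\begin{ruledtabular}
\begin{tabular}{rrrrrrrr}
$n$&$j=0$&$1$&$2$&$3$&$4$&$5$&$6$\\ \hline
0&$81874.45$&$72506.70$&$-9078.41$&$278.08$&$-11.31$&$-0.17$&$-0.81$\\
1&$71316.42$&$65144.05$&$-5985.92$&$182.72$&$-3.53$&$0.19$&$0.94$\\
2&$20753.67$&$18125.35$&$-2544.91$&$79.31$&$-4.31$&$-0.11$&$-0.62$\\
3&$8096.78$&$6976.40$&$-1082.13$&$36.40$&$-1.88$&$-0.02$&$0.15$\\
4&$2977.86$&$2545.65$&$-416.49$&$15.18$&$-0.76$&$0.06$&$-0.11$\\
5&$1066.51$&$893.57$&$-166.57$&$5.98$&$-0.44$&$0.28$&$-0.03$\\
6&$396.29$&$329.25$&$-64.37$&$2.48$&$-0.56$&$0.06$&$-0.01$\\
7&$145.33$&$119.22$&$-25.03$&$0.65$&$-0.13$&$0.01$&\\
8&$53.61$&$43.54$&$-9.67$&$0.17$&$-0.02$&&\\
9&$19.75$&$15.96$&$-3.64$&$0.03$&&&\\
10&$7.19$&$5.81$&$-1.37$&$0.01$&&&\\
11&$1.27$&$1.01$&$-0.26$&&&&\\
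12&$0.11$&$0.08$&$-0.03$&&&&
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[htb]
\caption{Coefficients $R_{nj}$ of the residual \eqref{R}. The last row sums the moduli in each column.}\label{tab:R}
\begin{ruledtabular}
\begin{tabular}{rrrrrrrr}
$n$&$j=0$&$1$&$2$&$3$&$4$&$5$&$6$\\ \hline
0&$-0.01$&$-0.15$&$0.05$&$0.01$&$-0.02$&$0.00$&$-1.49$\\
1&$0.03$&$0.11$&$0.03$&$-0.03$&$0.00$&$-0.02$&$2.02$\\
2&$-0.06$&$0.10$&$-0.04$&$-0.03$&$-0.03$&$-0.06$&$-1.14$\\
3&$-0.07$&$-0.02$&$0.05$&$-0.09$&$-0.03$&$-0.02$&$0.39$\\
4&$-0.07$&$0.07$&$-0.08$&$0.05$&$-0.05$&$0.03$&$-0.16$\\
5&$0.15$&$0.10$&$0.06$&$0.08$&$0.00$&$0.45$&$-0.03$\\
6&$0.03$&$0.18$&$0.11$&$-0.05$&$-0.71$&$0.02$&\\
7&$0.09$&$0.02$&$-0.03$&$-0.51$&$-0.02$&$-0.02$&\\
8&$0.09$&$0.02$&$-0.10$&$-0.28$&$0.06$&$-0.01$&\\
9&$0.01$&$0.06$&$0.06$&$-0.12$&$0.03$&&\\
10&$0.10$&$0.14$&$-0.05$&$-0.04$&&&\\
11&$-2.24$&$-1.84$&$0.37$&$-0.01$&&&\\
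12&$-1.11$&$-0.91$&$0.19$&&&&\\
13&$-0.27$&$-0.22$&$0.05$&&&&\\
14&$-0.03$&$-0.02$&$0.01$&&&&\\ \hline
&$4.36$&$3.96$&$1.28$&$1.30$&$0.95$&$0.63$&$5.23$
\end{tabular}
\end{ruledtabular}
\end{table}

The moduli in Table~\ref{tab:R} add up to $17.71$. The $105$ coefficients with $n\leq14$ and $j\leq6$ therefore contribute at most $17.71+105\times0.03=20.86$ to $\|R\|$.

The remaining coefficients have two sources. The part of $R$ that does not involve $Q$ has degrees $n\leq15$ and $j\leq6$, and its $n=15$ terms contribute less than $0.1$.

The other part is $-(3-\frac32y^3+v)Q$. The moduli of the Chebyshev coefficients of the prefactor add up to $65/16$. Only the coefficients of $Q$ with $j\geq6$ or $n\geq12$ can contribute outside the table. Products of the column sums of $|c_{nj}|$ bound the first group by $0.40$, and products of the row sums bound the second by $0.05$. Their contribution to $\|R\|$ is thus below $0.45\times65/16<1.9$.

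Altogether,
\beq
\|R\|<20.86+0.1+1.9<23\,,
\eeq
which is the first inequality in \eqref{cert}.

\subsection{The short formula}

To expand \eqref{ZS}, we use $s=(1-\xi)/2$, $v^2/(1-v)=1/(1-v)-1-v$, and
\beq
\frac1{1+3s}=\frac12+\sum_{n\geq1}3^{-n}T_n(\xi)\,,\qquad
\frac1{1-v}=\sqrt2\left[1+2\sum_{j\geq1}(3-2\sqrt2)^jT_j(\eta)\right].
\eeq
Subtracting the result from \eqref{ZP} gives Table~\ref{tab:diff}.

\begin{table}[htb]
\caption{Coefficients of $Z_P-Z_S$, each to within $0.01$. Blank entries vanish exactly. The last row sums the moduli in each column.}\label{tab:diff}
\begin{ruledtabular}
\begin{tabular}{rrrrrrr}
$n$&$j=0$&$1$&$2$&$3$&$4$&$5$\\ \hline
0&$-2.79$&$0.06$&$2.91$&$0.13$&$-0.77$&$0.26$\\
1&$-1.19$&$0.50$&$-0.64$&$1.35$&$-3.10$&$-0.94$\\
2&$-0.37$&$0.28$&$-12.77$&$-4.68$&$1.75$&$0.51$\\
3&$0.00$&$0.01$&$-12.71$&$-8.43$&$-1.31$&$-0.27$\\
4&$14.26$&$-8.77$&$5.10$&$-0.44$&$0.07$&$-0.02$\\
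5&$-6.78$&$4.61$&$1.19$&$-0.25$&$0.08$&$-0.01$\\
6&$2.44$&$1.09$&$-0.07$&$-0.21$&&\\
7&$0.35$&$0.64$&$0.11$&&&\\
8&$0.27$&$0.33$&$0.04$&&&\\
9&$0.16$&$0.16$&&&&\\
10&$0.21$&$0.21$&&&&\\ \hline
&$28.82$&$16.66$&$35.54$&$15.49$&$7.08$&$2.01$
\end{tabular}
\end{ruledtabular}
\end{table}

The moduli of the $50$ entries add up to $105.60$, with an uncertainty of at most $0.5$. The omitted terms are two geometric tails. Those with $n\geq11$ contribute
\beq
10^6\times\frac{0.1176}{2}\sum_{n\geq11}3^{-n}<0.5\,,
\eeq
and those with $j\geq6$ contribute
\beq
10^6\times0.013\times2\sqrt2\sum_{j\geq6}(3-2\sqrt2)^j<1.14\,.
\eeq
Hence $\|Z_P-Z_S\|<108$, which is the second inequality in \eqref{cert}.

\clearpage
\begin{thebibliography}{99}
\bibitem{DGP} G.~Dvali, G.~Gabadadze and M.~Porrati, Phys. Lett. B {\bf 485}, 208 (2000) [hep-th/0005016].
\bibitem{Deffayet} C.~Deffayet, Phys. Lett. B {\bf 502}, 199 (2001) [hep-th/0010186].
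\bibitem{SS} V.~Sahni and Yu.~Shtanov, J. Cosmol. Astropart. Phys. 11 (2003) 014 [astro-ph/0202346].
\bibitem{LS} A.~Lue and G.~D.~Starkman, Phys. Rev. D {\bf 70}, 101501 (2004) [astro-ph/0408246].
\bibitem{Bag} S.~Bag, A.~Viznyuk, Y.~Shtanov and V.~Sahni, J. Cosmol. Astropart. Phys. 07 (2016) 038.
\bibitem{Alam} U.~Alam, S.~Bag and V.~Sahni, Phys. Rev. D {\bf 95}, 023524 (2017) [arXiv:1605.04707].
\bibitem{WS} L.~Wang and P.~J.~Steinhardt, Astrophys. J. {\bf 508}, 483 (1998).
\bibitem{LC} E.~V.~Linder and R.~N.~Cahn, Astropart. Phys. {\bf 28}, 481 (2007) [astro-ph/0701317].
\bibitem{ID} M.~Ishak and J.~Dossett, Phys. Rev. D {\bf 80}, 043004 (2009) [arXiv:0905.2470].
\bibitem{JC} J.~Jing and S.~Chen, Phys. Lett. B {\bf 685}, 185 (2010).
\bibitem{RM} M.~Aparicio Resco and A.~L.~Maroto, Phys. Rev. D {\bf 97}, 043518 (2018) [arXiv:1707.08964].
\bibitem{VBSS} A.~Viznyuk, S.~Bag, Y.~Shtanov and V.~Sahni, Versatile parametrization of the perturbation growth rate on the phantom brane, arXiv:1805.10405.
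\bibitem{Heath} D.~J.~Heath, Mon. Not. R. Astron. Soc. {\bf 179}, 351 (1977).
\bibitem{Kasai} M.~Kasai, An analytical approximation of the growth function in Friedmann--Lema\^itre universes, arXiv:1012.2671.
\bibitem{AUW} A.~Alho, C.~Uggla and J.~Wainwright, Perturbations of the Lambda-CDM model in a dynamical systems perspective, arXiv:1904.02463.
\bibitem{BP} D.~J.~Bartlett and S.~Pandey, Symbolic emulators for cosmology: Accelerating cosmological analyses without sacrificing precision, arXiv:2510.18749.
\bibitem{LP} E.~V.~Linder and D.~Polarski, Phys. Rev. D {\bf 99}, 023503 (2019).
\bibitem{Calderon} R.~Calderon, D.~Felbacq, R.~Gannouji, D.~Polarski and A.~A.~Starobinsky, Global properties of the growth index of matter inhomogeneities in the Universe, arXiv:1908.00117.
\bibitem{PINN} L.~Gomez Bachar {\it et al.}, Evolution of linear matter perturbations with error-bounded bundle physics-informed neural networks, arXiv:2508.08443.
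\bibitem{SM} A.~A.~Sen and P.~Mukherjee, A universal ratio linking cosmic expansion and the growth of structure, arXiv:2611.23200.
\bibitem{KM} K.~Koyama and R.~Maartens, J. Cosmol. Astropart. Phys. 01 (2006) 016 [astro-ph/0511634].
\bibitem{SSM} T.~Stachowiak, M.~Szyd{\l}owski and A.~J.~Maciejewski, Non-integrability of density perturbations in the FRW universe, gr-qc/0508119.
\bibitem{Kovacic} J.~J.~Kovacic, J. Symb. Comput. {\bf 2}, 3 (1986).
\bibitem{Walter} W.~Walter, {\it Differential and Integral Inequalities} (Springer, Berlin, 1970).
\bibitem{Lanczos} C.~Lanczos, J. Math. Phys. (Cambridge, Mass.) {\bf 17}, 123 (1938).
\end{thebibliography}

\end{document}
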